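\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbb Z}

\title[A short proof that SFT does not pass to polynomial rings]
{A short proof that the strong finite type property\\ does not pass to polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13E05; Secondary 13F20, 13A15}
\keywords{strong finite type, polynomial ring, upper to zero}

\begin{document}
\raggedbottom

\begin{abstract}
Tran, Toan, Vo and Nguyen recently found a one-dimensional local domain of
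strong finite type (SFT) whose polynomial ring has a non-SFT upper to zero.
We give a short, elementary proof of their theorem with a different ring.
One argument covers every characteristic, and a small change gives a
one-dimensional example of mixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}

All rings below are commutative and unital. An ideal $I$ is \emph{SFT}, or
of \emph{strong finite type}, when it contains a finitely generated ideal $J$
such that, for some fixed $N\geq1$,
\[
  f^N\in J\qquad\text{for all }f\in I.
\]
A ring is called SFT when all its ideals are. For a domain $R$, an
\emph{upper to zero} is a prime $Q\neq(0)$ of $R[X]$ with $Q\cap R=(0)$.

\subsection{Where the SFT condition comes from}

The notion is due to Arnold \cite{Arnold}, who showed that $R[[X]]$ has
infinite Krull dimension unless $R$ is SFT. Since Noetherian rings are SFT,
one may hope for an analogue of the Hilbert basis theorem. For power series
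there is none: Coykendall \cite{Coykendall} found an SFT domain $R$ for which
$R[[X]]$ is not SFT.

\subsection{The question for polynomial rings}

Park \cite{Park} obtained the polynomial analogue for several classes of SFT
rings, including zero-dimensional rings and Pr\"ufer domains. Coykendall and
Dutta \cite[Theorem~4.13]{CD} showed that an SFT ideal stays SFT when it is
extended to a larger ring, and noted that the question for $R[X]$ was
unresolved. Tran, Toan, Vo and Nguyen \cite[Theorem~1.1]{TTVN} settled it in
2026 with a counterexample of characteristic two. They also treated odd
characteristic, and gave a separate construction in characteristic zero.
Theirs are the only earlier proofs that we know.

We reprove their theorem in the following form. Countable fields include
finite ones.

\begin{theorem}\label{thm:main}
Every countable field $k$ is contained in a one-dimensional local SFT domain
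$R$ such that some upper to zero in $R[X]$ fails to be SFT. In particular,
$R[X]$ is not an SFT ring.
\end{theorem}

The outline of the proof comes from \cite{TTVN}. We work in $k(u,c)$, weight
the members of an enumeration by their indices, take the kernel of
$X\mapsto u$, test it on multiples of $X^b-u^b$, and cancel $X-u$ to reach a
contradiction between two rates of growth.

The savings come from three changes in the ring. First, we enumerate a whole
discrete valuation ring, not just its residue field. The resulting algebra
$S$ becomes a field when $c$ is inverted, by construction. Second, we pass to
$k+cS$, a device used by Coykendall \cite{Coykendall}, and the SFT property is
then immediate. Third, the powers of $u$ that we need are ordinary members of
the enumeration. Every $c$-adic truncation of $S$ therefore has finite
dimension, with an obvious bound. Table~\ref{tab:comparison} shows what these
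changes replace.

\begin{table}[!t]
\centering
\caption{The two proofs, step by step.}
\label{tab:comparison}
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.25\textwidth}p{0.41\textwidth}p{0.27\textwidth}@{}}
\toprule
Step & In \cite{TTVN} & Here\\
\midrule
Making $R$ local
 & Localization, with formal expansions to control denominators
 & No localization of $R$\\
Making each $a\neq0$ divide a power of $c$
 & Frobenius, or a norm over roots of unity
 & Built into the enumeration\\
Uniform nilpotence of the maximal ideal modulo $c$
 & A Frobenius-stable or exponentially weighted filtration
 & The identity $(cS)^2=c(cS)$\\
Dividing by $X-u$
 & Coefficient estimates and a convolution
 & Clearing denominators\\
The growth bound
 & Dimensions over a tower of subfields, or density of supports
 & Counting subsets of $\{1,\ldots,d\}$\\
\bottomrule
\end{tabular}
\end{table}

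\subsection{Organization}

Sections~\ref{sec:ring} and~\ref{sec:prime} contain the entire proof of
Theorem~\ref{thm:main} and use none of the cited results.
Section~\ref{sec:mixed} adapts it to mixed characteristic.
Section~\ref{sec:relation} discusses related work and gives a consequence for
power series.

\section{The coefficient ring}\label{sec:ring}

Fix a countable field $k$ and independent indeterminates $u,c$. Set
\[
  V:=k(u)[c]_{(c)},\qquad L:=V[1/c]=k(u,c),
\]
so that $V/cV=k(u)$. As $V$ is countable, there is a sequence
$v_1,v_2,\ldots$ in $V$ that takes every value in $V$ and satisfies
\[
  v_1=1,\qquad v_{2n}=u^{n!}\quad(n\geq1);
\]
simply list $V$ in the odd positions, starting with $1$. Define
\begin{equation}\label{eq:rings}
  S:=k[cv_1,c^2v_2,c^3v_3,\ldots]\subseteq V,\qquad
  M:=cS,\qquad R:=k+M.
\end{equation}
Then $c\in S$, the set $R$ is a subring of $S$, and $M$ is an ideal of $R$.

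\begin{proposition}\label{prop:S}
The ring $S$ satisfies the following two conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given $x\in L$, we have $c^mx\in S$ for all large $m$.
\item If $d\geq0$ and $c^d,c^du,\ldots,c^du^{b-1}\in S$, then $b\leq2^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), write $x=v_i/c^j$. Then $c^mx=c^{m-i-j}(c^iv_i)\in S$ once
$m\geq i+j$.

For (b), note that $S$ is spanned over $k$ by the products
\[
  c^{i_1+\cdots+i_r}v_{i_1}\cdots v_{i_r}
  \qquad(r\geq0,\ i_1,\ldots,i_r\geq1).
\]
Such a product lies in $c^{d+1}V$ unless $i_1+\cdots+i_r\leq d$. A tuple
satisfying this inequality is determined by its set of partial sums, which is
a subset of $\{1,\ldots,d\}$. So the image of $S$ in $V/c^{d+1}V$ has
$k$-dimension at most $2^d$. The classes of the elements $c^du^j$ are linearly
independent over $k$, since $c^dV/c^{d+1}V\cong k(u)$. Hence $b\leq2^d$.
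\end{proof}

\begin{theorem}\label{thm:R}
The domain $R$ is SFT, and it has exactly two primes, $(0)$ and $M$. Thus it
is local of dimension one.
\end{theorem}

\begin{proof}
Since $0\neq c\in M\subseteq cV$, the ideal $M$ is nonzero and $R/M\cong k$.
Let $0\neq a\in R$. Proposition~\ref{prop:S}(a) gives $m\geq1$ with
$c^{m-1}/a\in S$, and then
\begin{equation}\label{eq:power}
  M^m=c^mS\subseteq acS\subseteq aR.
\end{equation}
Thus every nonzero prime contains a power of the maximal ideal $M$, and so
equals $M$. It follows that any nonzero proper ideal $I$ lies in $M$. Taking
$0\neq a\in I$ in \eqref{eq:power} gives $I^m\subseteq aR\subseteq I$, so $I$
is SFT. The ideals $(0)$ and $R$ are principal, hence SFT as well.
\end{proof}

\section{An upper to zero that is not SFT}\label{sec:prime}

Put
\[
  Q:=\{f\in R[X]:f(u)=0\},\qquad
  g_n:=c^{2n+1}\bigl(X^{n!}-u^{n!}\bigr)\quad(n\geq1).
\]
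Both $c^{2n+1}$ and $c^{2n+1}u^{n!}=c(c^{2n}v_{2n})$ belong to $M$, so
$0\neq g_n\in Q$. As the kernel of an $R$-algebra map into the field $L$, the
ideal $Q$ is prime and meets $R$ in $(0)$. It is therefore an upper to zero.
Each of its elements is divisible by $X-u$ in $L[X]$.

\begin{lemma}\label{lem:division}
Fix $m\geq0$ and $N\geq1$. Then $c^mg_n^N/(X-u)\notin S[X]$ for all large $n$.
\end{lemma}

\begin{proof}
With $b=n!$ and $d=m+(2n+1)N$, we have
\[
  \frac{c^mg_n^N}{X-u}
  =c^d\bigl(X^{b-1}+uX^{b-2}+\cdots+u^{b-1}\bigr)\bigl(X^b-u^b\bigr)^{N-1}.
\]
The last factor is a monic polynomial in $X^b$, so only its leading term
contributes to the $b$ highest coefficients of the product. These
coefficients are therefore $c^d,c^du,\ldots,c^du^{b-1}$. If they lie in $S$,
Proposition~\ref{prop:S}(b) gives
\[
  n!\leq 2^{m+(2n+1)N}=2^{m+N}(4^N)^n,
\]
which is false for large $n$.
\end{proof}

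\begin{theorem}\label{thm:Q}
The upper to zero $Q$ fails to be SFT.
\end{theorem}

\begin{proof}
Let $h_1,\ldots,h_t\in Q$ generate an ideal $J$ of $R[X]$, and let $N\geq1$.
By Proposition~\ref{prop:S}(a), there is one $m\geq0$ with
$c^mh_i/(X-u)\in S[X]$ for every $i$. Since $R[X]\subseteq S[X]$, we get
$c^mh/(X-u)\in S[X]$ for every $h\in J$. Lemma~\ref{lem:division} now shows
that $g_n^N\notin J$ for large $n$, although $g_n\in Q$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:R} and~\ref{thm:Q}.

\section{Extension to mixed characteristic}\label{sec:mixed}

The choices $k=\F_p$ and $k=\mathbb Q$ give every equal characteristic. In
mixed characteristic, \cite[Theorem~5.2]{TTVN} uses a pullback to produce a
two-dimensional example, and the non-SFT prime exhibited there is not an
upper to zero. Letting $p$ play the role of $c$ gives a sharper statement.

\begin{theorem}\label{thm:mixed}
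Let $p$ be a prime number. The field $\mathbb Q(u)$ has a one-dimensional
local SFT subring $R$, with residue field $\F_p$, such that some upper to
zero in $R[X]$ fails to be SFT.
\end{theorem}

\begin{proof}
Take $c=p$, $V=\Z[u]_{(p)}$ and $L=V[1/p]=\mathbb Q(u)$, so that
$V/pV=\F_p(u)$. Choose the sequence $(v_i)$ as before, and define $S$, $M$
and $R$ by \eqref{eq:rings} with $\Z$ in place of $k$. Since
$p\Z\subseteq M\cap\Z\subseteq pV\cap\Z=p\Z$, we have $R/M\cong\F_p$.

The proof of Proposition~\ref{prop:S}(a) needs no change. For (b), the same
count shows that the image of $S$ in $V/p^{d+1}V$ is an abelian group
generated by at most $2^d$ elements. Each of its subgroups is then also
generated by at most $2^d$ elements. The classes of
$p^d,p^du,\ldots,p^du^{b-1}$ generate a copy of $(\Z/p\Z)^b$, because
$p^dV/p^{d+1}V\cong\F_p(u)$. If these elements lie in $S$, it follows that
$b\leq2^d$.

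The proofs of Theorem~\ref{thm:R}, Lemma~\ref{lem:division} and
Theorem~\ref{thm:Q} use $k$ only through Proposition~\ref{prop:S} and the
fact that $R/M$ is a field. They therefore apply to this ring.
\end{proof}

\section{Comparison with earlier work}\label{sec:relation}

\paragraph*{Very strong finite type.}
Coykendall and Dutta \cite{CD} call a ring \emph{VSFT} if every ideal $I$
contains a finitely generated ideal that contains a power of $I$. The proof
of Theorem~\ref{thm:R} shows that our rings have this stronger property. So
even the VSFT condition on $R$ does not make $R[X]$ SFT.

\smallskip
\paragraph*{Related constructions.}
The ring $k+cS$ is an instance of the classical $D+M$ construction.
Coykendall \cite{Coykendall} used an SFT ring of this shape, with $S$ a
nondiscrete valuation domain; see also \cite[Example~4.1]{CD}.
Finite-dimensional filtrations of rational function fields appear in the work
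of Tran, Vo and Nguyen \cite{TVN}, where they serve to prescribe
$\dim R[[X]]$ for one-dimensional local domains.

\smallskip
\paragraph*{Almost principal ideals.}
Hamann, Houston and Johnson \cite{HHJ} asked when a single nonzero constant
multiplies an upper to zero into a principal subideal, and gave examples
where none does. Lemma~\ref{lem:division} is an obstruction of the same kind
that persists after taking $N$th powers. From memory, one such example, due
to Arnold, is a ring generated by elements of the form $cu^{2^n}$. We have not
rechecked this attribution, and nothing here depends on it.

\smallskip
\paragraph*{Power series.}
The argument also recovers Coykendall's result that the SFT property can be
lost in $R[[X]]$, for the same rings.

\begin{corollary}
Let $R$ be a ring constructed in Section~\ref{sec:ring} or
Section~\ref{sec:mixed}. Then $QR[[X]]$ is a non-SFT ideal of $R[[X]]$.
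\end{corollary}

\begin{proof}
A finitely generated subideal of $QR[[X]]$ lies in $(h_1,\ldots,h_t)R[[X]]$
for some $h_i\in Q$. Choose $m\geq0$ with $c^mh_i/(X-u)\in S[X]$ for every
$i$, and fix $N\geq1$. If $g_n^N=\sum_i a_ih_i$ with $a_i\in R[[X]]$, then
cancelling $X-u$ in the domain $L[[X]]$ gives
\[
  \frac{c^mg_n^N}{X-u}\in S[[X]]\cap L[X]=S[X].
\]
By Lemma~\ref{lem:division}, this is impossible for large $n$.
\end{proof}

\end{document}
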